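\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Kondo Resonance of a Double Barrier Structure:\\ Exact Line Shape and Current at Finite Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I calculate the stationary current through a narrow band of $N$ resonant levels which can hold only one electron. For large $N$ at a fixed total tunneling strength, the current is proved to follow from an explicit linear kinetic equation, with an error bounded by a power of $1/N$. The bound holds for any bias and band position, at temperatures which may tend to zero more slowly than any power of $1/N$. It covers the transition between the Kondo and paramagnetic regimes, where the $1/N$ expansion of the conductance diverges. The linear conductance has no maximum at this transition. It rises along a universal curve to a plateau, which ends when the Kondo binding energy reaches about $T\ln N$. A finite bias splits the transition in two. In between, the Kondo state survives with a probability found in closed form.
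\end{abstract}

\maketitle

A strong Coulomb repulsion makes the electrons which tunnel through a small conductor compete for a single place in it. If the conductor has many levels, these correlations are strong even when each level is weakly coupled to the leads. Ponomarenko \cite{P} studied this situation for a double barrier structure (DBS) whose resonant levels form a narrow two-dimensional band. Using the $1/N$ expansion \cite{Bickers}, he found a transition from a Kondo state to a paramagnetic state at a definite position of the band, and inferred an asymmetric conductance resonance there. His formulas describe the two wings of the linear conductance. Both diverge at the transition, and he noted that its vicinity requires an infinite resummation.

The later work known to me does not supply this result. The Bethe ansatz and related methods give the thermodynamics of split levels \cite{BA}, but not the current at finite temperature and bias. The nonequilibrium non-crossing approximation (NCA) \cite{WM} is expected from diagram counting to be accurate at large $N$, and master equations have been obtained from it \cite{LN}, but without a bound on the error. Ratiani and Mitra \cite{RM} developed a $1/N$ expansion for a degenerate level at voltages below the Kondo temperature. Rigorous treatments of the stationary current assume a weak interaction \cite{MCP} or keep the lowest orders in the tunneling \cite{weak}.

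In this paper I determine the large-$N$ current of the DBS at all band positions and voltages, to all orders in the total tunneling strength, and bound the error. No diagrams are selected. The derivation rests on the fact that an electron emitted into a lead is rarely found near the barriers, however long the current has been flowing. I then use the result to find the whole resonance curve and to follow the transition to finite bias.

With the momentum along the layer conserved, the model of Ref.~\cite{P} is ($\hbar=e=k_B=1$)
\begin{equation}
H=\sum_m\epsilon_m d^+_md_m+\sum_{l,m}\int d\omega\Big\{\omega\,c^+_{lm}(\omega)c_{lm}(\omega)
+\sqrt{\Gamma_l u(\omega)/\pi}\,\big[d^+_mc_{lm}(\omega)+{\rm h.c.}\big]\Big\},
\label{H}
\end{equation}
where $d_m$ is projected on the states with at most one electron in the band. The index $m$ combines momentum and spin and takes $N$ values. The spin-degenerate energies $\epsilon_m$ fill the interval $[\epsilon_b,\epsilon_b+E_G]$ with equal spacing. I use the smooth cutoff $u=(1+\omega^2/E_F^2)^{-1}$ and put $\Gamma=\Gamma_L+\Gamma_R$, $\alpha_l=\Gamma_l/\Gamma>0$ and $\gamma=\Gamma/\pi=PE_G/N$. At $t=0$ the band is in an arbitrary state. The leads $l=L,R$ are then uncorrelated with it and have Fermi distributions $f_{L,R}=f(\omega\mp V/2)$, with $V\ge0$ and $T\le\min(E_G,E_F)/2$.

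The limit $N\to\infty$ is taken at fixed $P,E_G,E_F,\alpha_l$, and $P$ need not be small. The parameters $\epsilon_b$ and $V$ stay bounded, and $\ln(E_G/T)=o(\ln N)$. The temperature may therefore be fixed, of order $1/\ln N$, or much lower than that. I write $X\lesssim Y$ or $X=\tilde O(Y)$ for $|X|\le N^{o(1)}Y$, so that all powers of $T$ are absorbed in the notation.

The leads enter through
\begin{equation}
w^-_l=\alpha_luf_l,\qquad w^+_l=\alpha_lu(1-f_l),\qquad
F^\pm_l(t)=\int w^\pm_l(\omega)e^{\mp i\omega t}d\omega .
\end{equation}
An omitted lead index means the sum over $l$. The logarithmic derivatives of $w_l^\pm$ are $\tilde O(1)$, and a shift of the contour gives $|F^\pm_l(t)|\le Ce^{-T|t|}$. The leading-order self-energy of the empty state, its propagator and its normalized spectral density are
\begin{equation}
\Sigma(x)=\gamma\sum_m\int\frac{w^-(\omega)\,d\omega}{x+i0+\omega-\epsilon_m},\qquad
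G=\frac1{x-\Sigma},\qquad A=\gamma\sum_mw^-(\epsilon_m-x)|G|^2 .
\label{Sigma}
\end{equation}
The decay of $F^-$ implies $\Sigma,\Sigma',\Sigma''\lesssim1$. The continuum starts at $x_t=\epsilon_b-V/2$. There are $\gtrsim N$ levels within $T$ of the band bottom, so that $|{\rm Im}\,\Sigma|\gtrsim\min(1,e^{(x-x_t)/T})$ for $x\lesssim1$. In particular $A\gtrsim1$ on $[x_t,x_t+T]$. Consequently the functions
\begin{equation}
r_l(y)=\int w^+_l(y-x)A(x)\,dx
\label{r}
\end{equation}
obey $r\le1$ everywhere and $r\gtrsim1$ within a distance $T$ of the band.

For any fixed $\kappa>0$ and large $N$, the function $x-{\rm Re}\,\Sigma$ has slope at least $1/2$ on $x\le x_t-\kappa T\ln N$. To see this, split $w^-$ smoothly at $\omega=(V+\kappa T\ln N)/2$. The lower part contributes negatively to $\Sigma'$, and the upper part contributes $\tilde O(N^{-\kappa/2})$. I call the case \emph{bound} if this function has a zero $x_0=x_t-T_K$ with $T_K\ge\kappa T\ln N$ for some fixed $0<\kappa\le2$, and then put $x_c=x_t-T_K/2$. I call it \emph{unbound} if for every $\kappa$ there is no such zero at large $N$, and then put $x_c=-\infty$. Every sequence of parameters has a subsequence of one of these kinds. Using the slope below $x_t-\kappa'T\ln N$ and the imaginary part above it, with $\kappa'$ arbitrarily small, one finds
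\begin{equation}
G(x)\lesssim\frac1{1+|x|}\quad(x>x_c),\qquad |G(x)|\le\frac2{|x-x_0|}\quad(x\le x_c).
\label{Gb}
\end{equation}

Now I can state the result. Let $\lambda(y)=\gamma\sum_m(\epsilon_m-y)^{-2}$ for $y<\epsilon_b-T$ and $\lambda=0$ otherwise, and let $Z^{-1}=1+\int\lambda(y)w^-(y-x_0)dy$. The probabilities $p_m$ of an unbound electron and $p_K$ of the Kondo state are defined by
\begin{align}
&r(\epsilon_m)\,p_m=U(\epsilon_m),\qquad p_K+\sum_mp_m=1,\nonumber\\
&U_l(y)=Zp_Kw^-_l(y-x_0)+\gamma\int_{x_c}^\infty w^-_l(y-x)|G(x)|^2S(x)\,dx,\label{kin}\\
&S(x)=\sum_mp_mw^+(\epsilon_m-x)+Zp_K\int\lambda(y)w^-(y-x_0)w^+(y-x)\,dy ,\nonumber
\end{align}
with $p_K=0$ in the unbound case. Here $2\Gamma r$ is the escape rate from a level and $2\Gamma U$ is the flux into it. The last term of $S$ describes the escape of the virtual electron of the Kondo state. The corresponding current is
\begin{align}
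J_{\rm kin}={}&2\Gamma\sum_m\big[U_L(\epsilon_m)-p_mr_L(\epsilon_m)\big]\nonumber\\
&+2\Gamma Zp_K\int\lambda(y)\big[w^-_L(y-x_0)r_R(y)-w^-_R(y-x_0)r_L(y)\big]dy .
\label{Jkin}
\end{align}
\emph{For large $N$, Eqs.~(\ref{kin}) have a unique solution. If $J$ is any limit point, as $t\to\infty$ at fixed $N$, of the exact current averaged over the time interval $[0,t]$, then}
\begin{equation}
|J-J_{\rm kin}|\le\Gamma N^{-\theta+o(1)},\qquad
\theta=\begin{cases}1/2&\text{in the unbound case,}\\ \kappa/4&\text{in the bound case.}\end{cases}
\label{main}
\end{equation}

I start the proof from the equations of motion. In the Araki--Wyss representation \cite{AW} the initial state of the leads is a vacuum for particles $a$ and holes $b$. In the interaction picture with respect to the leads, the tunneling term becomes $\sqrt\gamma\sum_md^+_m[a_m(t)+b^+_m(t)]+{\rm h.c.}$ The only nonzero anticommutators of these fields are $\{a_{lm}(t),a^+_{lm}(s)\}=F^+_l(t-s)$ and $\{b_{lm}(t),b^+_{lm}(s)\}=F^-_l(t-s)$. It suffices to consider a pure state $\Psi=\psi_0+\sum_md^+_m\psi_m$, where the $\psi$'s are vectors of the lead space. Then
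\begin{align}
i\dot\psi_m&=\epsilon_m\psi_m+\sqrt\gamma\,(a_m+b^+_m)\psi_0,\label{Sm}\\
i\dot\psi_0&=\sqrt\gamma\,\chi+\sqrt\gamma\sum_mb_m\psi_m,\qquad \chi=\sum_ma^+_m\psi_m ,\label{S0}
\end{align}
and the current is $2\sqrt\gamma\,{\rm Im}\sum_m\langle\psi_m,(a_{Lm}+b^+_{Lm})\psi_0\rangle$. Below, the squared norm of an expression includes the sum over its free level indices.

Let $\xi_1,\dots,\xi_n$ be annihilation operators at arbitrary times $t_1,\dots,t_n$, of which $k$ are of type $a$, and let $h(\tau)=\int_\tau^\infty e^{-T|s|}ds$. The basic estimate, uniform in $t$, is
\begin{equation}
\|\xi_1\cdots\xi_n\Psi(t)\|\lesssim\gamma^{k/2}\prod_jh(t_j-t).
\label{pull}
\end{equation}
It follows from a time-dependent form of the pull-through formula of field theory \cite{BFS}. The product $\Xi=\xi_1\cdots\xi_n$ annihilates $\Psi(0)$, so that $\Xi\Psi(t)=-i\int_0^t{\cal U}(t,s)[\Xi,H(s)]\Psi(s)ds$, where ${\cal U}$ is the unitary evolution. The commutator replaces one factor $a_m(t_j)$ by $\sqrt\gamma F^+(t_j-s)d_m$, or one factor $b_m(t_j)$ by $-\sqrt\gamma F^-(t_j-s)d_m^+$. The charging constraint gives $\sum_m\|d_m\eta\|^2\le\|\eta\|^2$ for any $\eta$, while $\sum_m\|d^+_m\eta\|^2\le N\|\eta\|^2$. Thus each $a$ costs $\sqrt\gamma$ and each $b$ costs the constant $\sqrt{\gamma N}$. Induction in $n$ proves (\ref{pull}), because the resulting integrand is the $s$ derivative of $\prod_jh(t_j-s)$. I also need the identity
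\begin{equation}
\Big\langle\sum_ja^+_j(s)\eta_j,\sum_ka^+_k(t)\eta'_k\Big\rangle
=F^+(s-t)\sum_k\langle\eta_k,\eta'_k\rangle-\sum_{j,k}\langle a_k(t)\eta_j,a_j(s)\eta'_k\rangle .
\label{ex}
\end{equation}
It implies $\|\sum_ka_k^+\eta_k\|\lesssim\|\eta\|+\|a\eta\|$, and hence $\|\chi\|\lesssim1$.

Integrating (\ref{Sm}), substituting in (\ref{S0}) and moving $b_m(t)$ to the right gives the exact equation
\begin{align}
&i\dot\psi_0+i\gamma\sum_m\int_0^te^{-i\epsilon_m(t-s)}F^-(t-s)\psi_0(s)\,ds=\sqrt\gamma\,\chi+B,\label{V0}\\
&B(t)=i\gamma\sum_m\int_0^te^{-i\epsilon_m(t-s)}[a_m(s)+b^+_m(s)]\,b_m(t)\psi_0(s)\,ds .\label{B}
\end{align}
Its solution is
\begin{equation}
\psi_0(t)=g(t)\psi_0(0)-i\int_0^tg(t-s)[\sqrt\gamma\,\chi(s)+B(s)]\,ds,
\label{sol}
\end{equation}
where $g(t)=\int A(x)e^{-ixt}dx$. Only $|g|\le1$ will be used, so a long-lived Kondo state causes no difficulty.

Apply one more annihilation operator to $\chi$ and $B$, move it to the right, and use (\ref{pull}). The sum in $\chi$ is bounded by (\ref{ex}), and the sum in $B$ costs $\sqrt N$ by the Schwarz inequality. With $h=h(t'-t)$ this gives
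\begin{align}
\|a_{lm}(t')\chi(t)-F_l^+(t'-t)\psi_m(t)\|&\lesssim\sqrt\gamma\,h,&\|b(t')\chi(t)\|&\lesssim h,\nonumber\\
\|a(t')B(t)\|&\lesssim\gamma h,&\|b(t')B(t)\|&\lesssim\sqrt\gamma\,h .
\end{align}
The contraction of $b(t')$ with $b^+_m(s)$ adds only $\tilde O(\gamma h)$ to the last norm. Inserting these bounds in (\ref{sol}), whose first term is annihilated, I obtain
\begin{align}
&\|b(t')\psi_0(t)\|\lesssim\sqrt\gamma\,h_1(t'-t),\qquad h_1(\tau)=\int_\tau^\infty h(s)\,ds,\label{b0}\\
&\sqrt\gamma\,a_{lm}(t)\psi_0(t)=-i\gamma\int_0^tg(t-s)F^+_l(t-s)\psi_m(s)\,ds+Q_{lm}(t),\qquad\|Q\|\lesssim\gamma^{3/2}.\label{a0}
\end{align}
Substitution of (\ref{b0}) back into (\ref{B}) shows that $\|B\|\lesssim\gamma$.

Next I pass to the stationary regime. At fixed $N$ all the above vectors are bounded and uniformly continuous in time. The sequence of averaging intervals which defines $J$ therefore has a subsequence along which all their pair correlation functions converge. By Bochner's theorem these functions have spectral measures, on which time derivatives and integrable convolutions act by multiplication. Define
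\begin{gather}
\overline{\langle\psi_i(t-\tau),\psi_i(t)\rangle}=\int e^{-ix\tau}\nu_i(dx),\qquad i=0,m,\nonumber\\
\hat S(x)=\sum_m\int w^+(y-x)\,\nu_m(dy),\qquad \hat U_l(y)=\int w^-_l(y-x)\,\nu_0(dx).
\end{gather}
The masses of the $\nu_i$ add up to one.

In the correlation function of $\chi$, the last term of (\ref{ex}) is $\lesssim\gamma h(\tau)h(-\tau)$, which is integrable. Thus $\chi$ has the spectral density $\hat S+\tilde O(\gamma)$, and (\ref{V0}) yields
\begin{equation}
|x-\Sigma(x)|^2\nu_0(dx)=\gamma\,[\hat S(x)+\tilde O(\gamma)]\,dx+\tilde O(\gamma^{3/2}).
\label{N0}
\end{equation}
The last error is due to $B$ and is measured in total variation. Similarly, the cross spectral density of $b^+_{lm}\psi_0$ and $b^+_{l'm}\psi_0$ is $\delta_{ll'}\hat U_l$ plus the Fourier transform of an exchange term $X_m(\tau)$. By (\ref{b0}), $\sum_m|X_m|\lesssim\gamma h_1(\tau)h_1(-\tau)$, so that $\sum_m\int|X_m|d\tau\lesssim\gamma$.

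Equations (\ref{Sm}) and (\ref{a0}) now read $\psi_m=G_m(\sqrt\gamma\,b^+_m\psi_0+Q_m)$, where
\begin{equation}
G_m(y)=\frac1{y-\epsilon_m-\Sigma_1(y)},\qquad \Sigma_1(y)=\gamma\int\frac{r(y')\,dy'}{y+i0-y'}\lesssim\gamma .
\end{equation}
The function $-{\rm Im}\,G_m/\pi=\gamma r|G_m|^2$ is a probability density, so the Fourier transform of $G_m$ is bounded by one. Since $r\gtrsim1$ near the band, both $\sup|G_m|$ and $\int|G_m|^2dy$ are $\lesssim1/\gamma$. Therefore $\|G_mQ_m\|\lesssim\sqrt\gamma$. With $\rho=\gamma\sum_m|G_m|^2$ it follows that
\begin{align}
&\sum_m\nu_m(dy)=\rho\,\hat U\,dy+\tilde O(\sqrt\gamma),\label{Nm}\\
&J=2\Gamma\int\rho\,(r\hat U_L-r_L\hat U)\,dy+\tilde O(\gamma^{3/2}),\label{NJ}
\end{align}
where the error in (\ref{Nm}) is again in total variation. The second term of (\ref{NJ}) is the $a$ part of the current, evaluated with (\ref{a0}) and (\ref{Nm}). The first term is the $b$ part. In it $X_m$ contributes $\tilde O(\gamma^2)$ by Parseval's identity, and $Q$ contributes $\lesssim\|Q\|(1+\int\rho\hat U dy)^{1/2}\lesssim\gamma^{3/2}$. Equations (\ref{N0}), (\ref{Nm}) and (\ref{NJ}) have the structure of the NCA equations for the lesser functions \cite{WM}, now with bounded remainders.

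To reduce them to (\ref{kin}), I show that for any $\varphi$ with $\varphi,\varphi'\lesssim1$
\begin{equation}
\int\varphi\rho\,\hat U_l\,dy=\sum_m\varphi(\epsilon_m)\frac{\hat U_l(\epsilon_m)}{r(\epsilon_m)}+\int\varphi\lambda\hat U_l\,dy+\tilde O(\sqrt\gamma).
\label{split}
\end{equation}
Outside the interval $|y-\epsilon_m|<\sqrt\gamma$ one has $|G_m|\le2/|y-\epsilon_m|$. This interval thus carries the weight $1-\tilde O(\sqrt\gamma)$ of $\gamma r|G_m|^2$, and $\hat U_l/r$ is constant on it to the same relative accuracy. This gives the first term. By (\ref{Nm}) it also shows that the numbers $\hat p_m=\hat U(\epsilon_m)/r(\epsilon_m)$ have a sum of at most $1+o(1)$. Keeping only the levels within $T$ of the bottom, I conclude that $\hat U(\epsilon_b)\lesssim\gamma$. The same bound holds for all $y\ge\epsilon_b-T$, because there $w^-(y-x)\lesssim w^-(\epsilon_b-x)$ for $|x|\le2\sup|\Sigma|+1$, while the remaining $x$ have $\nu_0$ mass $\lesssim\gamma$ by (\ref{N0}). Hence the rest of the region $y\ge\epsilon_b-T$ contributes $\tilde O(\sqrt\gamma)$. Below this region $\rho=\lambda[1+\tilde O(\gamma)]$, which proves (\ref{split}).

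For $x>x_c$, Eqs.~(\ref{Gb}) and (\ref{N0}) give $\nu_0=\gamma|G|^2\hat S\,dx+\tilde O(\gamma^{3/2})$, a measure of mass $\lesssim\gamma$. In the unbound case this is all of $\nu_0$. In the bound case let $\Delta=N^{-\kappa/4}$, and denote by $Z\hat p_K$ the $\nu_0$ mass of the window $|x-x_0|<\Delta$. The window contributes $Z\hat p_Kw^-_l(y-x_0)[1+\tilde O(\Delta)]$ to $\hat U_l(y)$. The other points below $x_c$ have mass $\lesssim\gamma/\Delta$. At these points $w^-(\epsilon_m-x)\le N^{-\kappa/2}=\Delta^2$, so they add $\tilde O(\gamma\Delta)$ to $\hat U_l(\epsilon_m)$. Now use (\ref{split}) with $\varphi=w^+(y-x)$, $1$, $r$ and $r_L$, and recall that $\sum_m\hat U(\epsilon_m)\lesssim1$. It follows that $\hat p_m,\hat p_K$ satisfy (\ref{kin}) with errors whose absolute values add up to $\tilde O(N^{-\theta})$. It also follows that $J$ equals (\ref{Jkin}), evaluated at $\hat p$, up to $\Gamma\tilde O(N^{-\theta})$.

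It remains to check that these errors are not amplified. The first equation in (\ref{kin}) has the form ${\cal L}p=p_Kv$, where $v_m\ge0$ and
\begin{equation}
{\cal L}_{mk}=r(\epsilon_k)\delta_{mk}-W_{mk},\qquad
W_{mk}=\gamma\int_{x_c}^\infty w^-(\epsilon_m-x)|G|^2w^+(\epsilon_k-x)\,dx .
\end{equation}
The column sums of ${\cal L}$ are $\int_{-\infty}^{x_c}w^+(\epsilon_k-x)A\,dx$. In the bound case they are $\gtrsim1$, as is seen already from the interval $|x-x_0|<|{\rm Im}\,\Sigma(x_0)|$. Then ${\cal L}^{-1}$ is positive and has $\ell^1$ norm $\lesssim1$. The normalization fixes $p_K=(1+\|{\cal L}^{-1}v\|_1)^{-1}$, and it gives $\hat p_K/p_K-1\lesssim N^{-\theta}$ and $\|\hat p-p\|_1\lesssim N^{-\theta}$. In the unbound case $-{\cal L}$ generates a Markov chain, and Doeblin's argument applies. The interval $[x_t,x_t+T]$ gives $W_{mk}\gtrsim\gamma$ for all $k$ and all $\epsilon_m\le\epsilon_b+T$. Subtracting this common lower bound from these rows of $W$ does not change the action of ${\cal L}$ on vectors with zero sum, but it makes the column sums $\gtrsim1$. So the stationary distribution is unique, and again $\|\hat p-p\|_1\lesssim N^{-\theta}$. The current (\ref{Jkin}) is linear in the probabilities, and $p_K\|v\|_1=\|{\cal L}p\|_1\lesssim1$. This completes the proof of (\ref{main}).

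Turning to the linear conductance, I define it as $\sigma=J/V$ at the voltage $V=N^{-\theta/2}\ll T$. The first sum in (\ref{Jkin}) equals $\sum_m(r_RU_L-r_LU_R)/r$, so that both terms of the current contain the combination
\begin{equation}
w^-_L(\omega)w^+_R(\omega')-w^-_R(\omega)w^+_L(\omega')
=\alpha_L\alpha_R\frac VT\,w^-(\omega)w^+(\omega')\big[1-f(\omega)+f(\omega')+\tilde O(V)\big].
\label{lin}
\end{equation}
The coefficients of (\ref{kin}) change by $\tilde O(V)$, so by the stability just proved all other factors may be taken at $V=0$.

Two simplifications hold there with accuracy $\tilde O(\Delta)$. First, the part of $A$ below $x_c$ is a narrow Lorentzian of weight $[1-{\rm Re}\,\Sigma'(x_0)]^{-1}=Z$. Second, the terms containing $w^-(y-x_0)w^+(y-x)\le e^{(x_0-x)/T}$ with $x>x_c$ drop out. Since $w^-=e^{-\omega/T}w^+$, Eqs.~(\ref{kin}) are then solved by $p_m=e^{-\epsilon_m/T}/{\cal Z}$ and, in the bound case, $p_K=e^{-x_0/T}/{\cal Z}$, where ${\cal Z}$ is the normalization. For this solution $\gamma S|G|^2=e^{-x/T}A/{\cal Z}$. The energies $\omega$ and $\omega'$ are therefore equally distributed, and the Fermi functions in the bracket of (\ref{lin}) cancel. The result is
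\begin{equation}
\sigma=\frac{\sigma_*}T\Big[\sum_mp_mr(\epsilon_m)+p_KZ^2\int\lambda(x_0+\omega)\,w^-(\omega)w^+(\omega)\,d\omega\Big],
\qquad\sigma_*=\frac{2e^2}\hbar\frac{\Gamma_L\Gamma_R}\Gamma ,
\label{sigma}
\end{equation}
with an error $\Gamma\tilde O(N^{-\theta/2})$. It is finite at every position of the band.

I evaluate (\ref{sigma}) to leading order as $T\to0$, taking $E_F$ much larger than $E_G$ and $T_K$. The thermal average over the band gives
\begin{equation}
\sum_mp_mr(\epsilon_m)=(1-p_K)\int A(x)\,\phi\Big(\frac{\epsilon_b-x}T\Big)dx,\qquad \phi(s)=e^s\ln(1+e^{-s}).
\label{phi}
\end{equation}
At $T=V=0$ the self-energy is that of Ref.~\cite{P}:
\begin{equation}
\Sigma(\epsilon_b-z)=\Delta\epsilon_b+P\ell(z),\qquad \ell(z)=E_G\ln(1+z/E_G)+z\ln(1+E_G/z),
\end{equation}
where $\Delta\epsilon_b\simeq PE_G[\ln(E_G/E_F)-1]$. The transition lies at the zero of $\bar\epsilon_b=\epsilon_b-\Delta\epsilon_b$.

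On the Kondo side $\bar\epsilon_b=T_K+P\ell(T_K)$ and $Z^{-1}=1+P\ln(1+E_G/T_K)$. For $T_K\gg T$ the integral (\ref{phi}) is given by the peak of $A$, and
\begin{equation}
\sigma=\sigma_*\Big[(1-p_K)\frac ZT+p_K\frac{PZ^2E_G}{T_K(T_K+E_G)}\Big],\qquad
p_K=\frac1{1+(NT/E_G)e^{-T_K/T}} .
\label{K}
\end{equation}
The second term has the energy dependence of the Kondo wing of Ref.~\cite{P}, which was derived under a condition equivalent to $p_K\simeq1$. As soon as $T_K$ falls below $T\ln(NT/E_G)$, the entropy of the band empties the Kondo state and the much larger first term takes over. A shift by $T$ times the logarithm of a degeneracy is familiar from sequential tunneling \cite{Been}. Here it produces a long plateau, along which $\sigma$ changes only through the logarithm in $Z$.

At the transition, for $x-\epsilon_b$ of order $T$, one has $G^{-1}=\bar\epsilon_b+(x-\epsilon_b)/Z_T+O(T)$, where $Z_T^{-1}=1+P\ln(E_G/T)$. Thus $A$ has a peak of weight $Z_T$ at $x=\epsilon_b-Z_T\bar\epsilon_b$, whose width $O(Z_TT)$ is small compared with $T$. At fixed $Z_T\bar\epsilon_b/T$ this gives the universal edge
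\begin{equation}
\sigma=\sigma_*\frac{Z_T}T\,\phi\Big(\frac{Z_T\bar\epsilon_b}T\Big),\qquad
\sigma\big|_{\bar\epsilon_b=0}\simeq\frac{e^2}\hbar\,\frac{2\pi\ln2\;\alpha_L\alpha_RE_G}{NT\ln(E_G/T)} .
\label{edge}
\end{equation}
The function $\phi$ increases monotonically from 0 to 1, so there is no maximum at the transition. The width of the edge is $PT\ln(E_G/T)$, and the conductance at $\bar\epsilon_b=0$ does not depend on the overall tunneling strength.

On the paramagnetic side, at fixed $\bar\epsilon_b<0$, one has $A\simeq PT\ln(1+e^{(x-\epsilon_b)/T})/\bar\epsilon_b^2$ in the relevant range. Since $\int_0^\infty z^{-2}\ln^2(1+z)\,dz=\pi^2/3$,
\begin{equation}
\sigma=\sigma_*\frac{\pi^2PT}{3\bar\epsilon_b^2}.
\label{para}
\end{equation}
This confirms the term linear in $T$ found in Ref.~\cite{P}, though with a different numerical coefficient. The temperature-independent term given there is of relative order $\Gamma/T$ and lies below the accuracy of (\ref{main}).

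At a finite bias $V\ll E_F$, I consider the zero temperature limit $T\ln N\to0$, in which thermal ionization of the Kondo state is absent. Equation (\ref{Sigma}) gives
\begin{align}
\bar\epsilon_b&=V/2+T_K+P[\alpha_L\ell(T_K)+\alpha_R\ell(T_K+V)],\label{TKV}\\
Z^{-1}&=1+P[\alpha_L\ell'(T_K)+\alpha_R\ell'(T_K+V)].\nonumber
\end{align}
For $T_K>0$ all column sums of ${\cal L}$ equal $Z$, so that $Z(1-p_K)=p_K\sum_mv_m$. By (\ref{kin}),
\[
\sum_mv_m=Z\int_{x_t}^\infty dx\,A(x)\int dy\,\lambda(y)\,w^-(y-x_0)\,w^+(y-x).
\]
The product $w^-w^+$ here equals $\alpha_L\alpha_R$ for $x-V/2<y<x_0+V/2$ and vanishes otherwise. For $V<T_K$ this region is empty. Then $p_K=1$, and the second term of (\ref{Jkin}) gives
\begin{equation}
J=\frac{2\Gamma_L\Gamma_R}\Gamma\,PZ^2\ln\frac{(T_K+V)(T_K+E_G)}{T_K(T_K+V+E_G)} .
\label{JK}
\end{equation}
For $E_G\to0$ at fixed $PE_G$ this reduces to the saddle-point current of Ref.~\cite{RM}. For $V>T_K$ a single transmitted electron can break the Kondo state, and the $y$ integration yields
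\begin{equation}
\frac{1-p_K}{p_K}=\alpha_L\alpha_RP\int_0^{V-T_K}dz\,A(x_t+z)\ln\frac{(V-z)(T_K+E_G)}{T_K(V-z+E_G)} .
\label{pK}
\end{equation}
Since $A(x_t+z)\propto z$ at small $z$, the unbound fraction sets in as $(V-T_K)^3$. The right-hand side of (\ref{pK}) diverges logarithmically as $T_K\to0$. Hence $p_K$ vanishes as $1/\ln(1/T_K)$ on the line
\begin{equation}
\bar\epsilon_b=V/2+\alpha_RP\ell(V),
\label{line}
\end{equation}
below which the DBS is paramagnetic. The ionization and capture rates are both of order $1/N$, so their ratio changes the current at leading order. This effect is absent from the saddle-point solution.

In summary, Eqs.~(\ref{kin})--(\ref{main}) give the current of the narrow-band DBS with a controlled error in both regimes and at the transition between them. The resonance anticipated in Ref.~\cite{P} is a plateau of height $\sigma_*Z/T$. It begins at the transition with the edge (\ref{edge}) and ends at $T_K\simeq T\ln(NT/E_G)$, so it shrinks to the transition point when $T\ln N\to0$. A bias splits this point into the two lines $T_K=V$ and $T_K=0$, between which the Kondo state and an unbound electron coexist. Temperatures as low as a power of $1/N$, and in particular those comparable with $\Gamma$ or the level spacing, are not covered by the proof.

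\end{document}
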